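\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[bookmarks=false]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Pluricanonical direct images without Frobenius stability]
{Generation of pluricanonical direct images without Frobenius stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conjecture of Popa and Schnell for a surjective morphism
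$f:X\to Y$ in positive characteristic, with $\dim Y=n$.
For a big and globally generated line bundle $\mathcal L$, we prove that
$f_*\omega_X^m\otimes\mathcal L^{m(n+1)}$ is generically globally generated for
large $m$ whenever the generic fiber has a good minimal model.
No condition on Frobenius stable sections is imposed, and the result is
unconditional in relative dimension at most two.
Unless $f$ is birationally a trivial family over $\PP^n$, we lower the slope $n+1$
to its optimal value $n$.
When $\omega_X$ is $f$-semi-ample, we prove the conjecture itself for large $m$,
for every ample line bundle.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{section:intro}
Our starting point is the following relative form of Fujita's freeness conjecture.

\begin{conj}[\textup{\cite[Conjecture~1.3]{PS14}}]\label{conj:PS}
Consider a morphism $f:X\to Y$ between smooth complex projective varieties and an
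ample line bundle $\mathcal L$ on $Y$, and put $n=\dim Y$.
Then $f_*\omega_X^m\otimes\mathcal L^l$ is globally generated whenever $m\ge1$ and
$l\ge m(n+1)$.
\end{conj}

Popa and Schnell proved this for globally generated $\mathcal L$.
Dutta and Murayama~\cite{DM19} obtained generic generation with bounds in terms of
Seshadri constants.
In positive characteristic the statement is false for $m=1$, even when
$Y=\PP^1$ (\cite{MB81,SZ20}) or when $f$ is the identity of a surface (\cite{GZZ22}).
The natural question there is whether it holds for large $m$.

For the rest of this introduction, $f:X\to Y$ is a surjective morphism of projective
varieties over an algebraically closed field of characteristic $p>0$.
We assume that $X$ is smooth and $n=\dim Y\ge1$, and we write $X_\eta$ for the generic
fiber. Inseparable morphisms are allowed.

Ejiri~\cite[Theorem~1.3]{Eji24} considered the following two conditions:
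\begin{itemize}
\item[(i)] the canonical ring $\bigoplus_{m\ge0}H^0(X_\eta,\omega_{X_\eta}^m)$ is
finitely generated;
\item[(ii)] $S^0(X_\eta,\omega_{X_\eta}^m)=H^0(X_\eta,\omega_{X_\eta}^m)$ for all
$m\ge m_0$.
\end{itemize}
Here $S^0$ is Schwede's space of Frobenius stable sections~\cite{Sch14}.
Under (i) and (ii), he showed that $f_*\omega_X^m\otimes\mathcal L^l$ is generically
globally generated for $m\ge m_0$ and $l\ge m(n+1)$, provided that $\mathcal L$ is big
and globally generated.
When $\omega_X$ is $f$-ample and $\mathcal L$ is ample with $\mathcal L^j$ globally
generated, he proved global generation for $m\gg0$ and $l\ge m(jn+1)$
(\cite[Theorem~1.5]{Eji24} for $j=1$, and \cite{Eji23}).
Onuki~\cite{Onu24} gave a version in mixed characteristic.

Condition (i) is expected to hold always. Condition (ii) is a real restriction: it
fails, for instance, when $X_\eta$ is a quasi-elliptic curve or a non-ordinary abelian
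variety. We replace it by another prediction of the minimal model program:
\begin{itemize}
\item[(a)] $K_{X_\eta}$ is \emph{abundant}, that is, $\kappa:=\kappa(X_\eta,K_{X_\eta})\ge0$
and $h^0(X_\eta,mK_{X_\eta}+A)=O(m^\kappa)$ for every divisor $A$ on $X_\eta$.
\end{itemize}
Condition (a) is automatic if $K_{X_\eta}$ is big. Both (i) and (a) hold if $X_\eta$
has a good minimal model. If $\kappa=-\infty$, the sheaves in question are zero.

\begin{thm}[\textup{Theorem~\ref{thm:main}~(1)}]\label{thm:intro1}
Assume {\rm(i)} and {\rm(a)}, and let $\mathcal L$ be big and globally generated.
Then there is an integer $m_1$ such that
$$f_*\omega_X^m\otimes\mathcal L^l$$
is generically globally generated for all $m\ge m_1$ and $l\ge m(n+1)$.
\end{thm}

Thus, for large $m$ and generic fibers of general type, condition (ii) can simply be
deleted. If $\dim X-\dim Y\le2$, no hypothesis on the fibers remains
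(Corollary~\ref{cor:surface}).

The bound $m(n+1)$ is attained by the projection $T\times\PP^n\to\PP^n$.
Our second theorem shows that, up to birational equivalence, nothing else attains it
for large $m$. We call $f$ \emph{birationally trivial} if $X$ is birational over $Y$
to a product $T\times Y$.

\begin{thm}[\textup{Theorem~\ref{thm:main}~(2),~(3)}]\label{thm:intro2}
In Theorem~\ref{thm:intro1}, assume further that $f$ is not birationally trivial or
that $c_1(\mathcal L)^n>1$.
\begin{itemize}
\item[(1)] For every $\epsilon>0$, the sheaf $f_*\omega_X^m\otimes\mathcal L^l$ is
generically globally generated for $m\gg0$ and $l\ge m(n+\epsilon)$.
\item[(2)] For every $m\ge1$ and $l\ge mn+1$, the span of its global sections at the
generic point contains $S^0(X_\eta,\omega_{X_\eta}^m)$.
In particular, if {\rm(ii)} holds, then it is generically globally generated for
$m\ge m_0$ and $l\ge mn+1$.
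\end{itemize}
\end{thm}

The slope $n$ and the bound $mn+1$ are optimal (Example~\ref{eg:sharp}).
Both theorems are proved for all nef and big line bundles, with $n$ replaced by any
integer $a\ge n/\varepsilon$, where $\varepsilon$ is the Seshadri constant at the
generic point. For relatively minimal morphisms, even this dependence disappears, and
we obtain the full conclusion of Conjecture~\ref{conj:PS} for large $m$.

\begin{thm}[\textup{Theorem~\ref{thm:semiample}}]\label{thm:intro3}
Assume that $Y$ is smooth and that $\omega_X$ is $f$-semi-ample.
Let $\mathcal L$ be any ample line bundle on $Y$.
Then there is an integer $m_1$ such that $f_*\omega_X^m\otimes\mathcal L^l$ is globally
generated for all $m\ge m_1$ and $l\ge m(n+1)$.
\end{thm}

Without (ii), a pluricanonical form need not be a Frobenius trace, so the argument
of~\cite{Eji24} does not apply. We proceed in two steps.
First, we regard $X_\eta$ as a closed fiber of $X\otimes k(Y)$ and extend forms from
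it after twisting by one fixed ample divisor. The induction is modeled on the proofs
of invariance of plurigenera by Siu~\cite{Siu98} and P\u aun~\cite{Pau07}, with
Schwede's lifting method~\cite{Sch09,Sch14} in place of $L^2$ extension.
Each step costs only $\mathcal L^n$, unless $f$ is birationally trivial.
Second, we remove the ample twist by passing to the canonical model of $X_\eta$.
We have no control over the $F$-singularities of this model. We use instead the
envelope conjecture of Boucksom and Jonsson~\cite{BJ22}, proved in a recent preprint of
Fang, Han and Xia~\cite{FHX26}. Theorem~\ref{thm:intro3} does not depend on this second
step.

Some questions are left open. We do not know how to remove (i) or (a) in relative
dimension at least three. In particular, if there is a non-abundant generic fiber
with $\kappa\ge0$ satisfying (i) and (ii), it is covered by~\cite{Eji24} and not by
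this paper. We do not know whether Theorem~\ref{thm:intro1} holds for every ample
$\mathcal L$, and our integers $m_1$ are not effective.

Section~\ref{section:notation} fixes the setting.
Sections~\ref{section:trace} and~\ref{section:base} carry out the two steps above.
The theorems are deduced, in a more general form, in Section~\ref{section:main}.

\section{Notation and conventions}\label{section:notation}
The ground field $k$ is algebraically closed of characteristic $p>0$.
Sections of a divisor are often regarded as rational functions.
Pullback symbols for divisors are omitted when the morphism is clear.
We use Fujita's vanishing theorem over an arbitrary field
(\cite[Theorem~1.5]{Kee03}). We also use that a divisorial valuation restricts, on any
subfield containing $k$, to a divisorial or trivial valuation.

\begin{notation}\label{notation}
Let $f:X\to Y$ be a surjective morphism of projective varieties over $k$, with $X$
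normal and $n:=\dim Y\ge1$. Put $\KK:=k(Y)$.
We assume that the generic fiber $X_\eta$ is regular, and put $d:=\dim X_\eta$.
Then $X$ is smooth at every point of $X_\eta$.
A prime divisor on $X$ is \emph{horizontal} if it dominates $Y$, and \emph{vertical}
otherwise. We fix a nef and big Cartier divisor $L$ on $Y$.
\end{notation}

For a Weil divisor $N$ on $X$, let
$$U(N)\subseteq H^0(X_\eta,N_\eta)$$
be the $\KK$-span of $H^0(X,N)$, and let $\mathfrak b(N)\subseteq\OO_{X_\eta}$ be the
base ideal of $U(N)$.
The sheaf $f_*\OO_X(N)\otimes\OO_Y(lL)$ is generically globally generated exactly when
$U(N+lL)=H^0(X_\eta,N_\eta)$. For fixed $N$ this holds for all $l\gg0$, since $L$ is big.
Note that $U(N)\cdot U(N')\subseteq U(N+N')$.

The diagonal defines a smooth $\KK$-rational point $\delta$ of $Y_\KK$.
Let $\widetilde Y\to Y_\KK$ be its blow-up, with exceptional divisor $E_Y$, and set
$$\varepsilon(L):=\sup\{t\ge0\mid L-tE_Y\text{ is nef}\}.$$
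This number is positive, because $L$ is nef and big and $\delta$ lies on no proper
closed subset defined over $k$.
If $|jL|$ is free, then $\varepsilon(L)\ge1/j$. Indeed, a curve through $\delta$ is not
contracted by $|jL|$, so some member of $|jL|_\KK$ passes through $\delta$ without
containing that curve.
Also, $\varepsilon(L)$ is at least the Seshadri constant $\varepsilon(L;y)$ at any
smooth closed point $y$, since nefness passes from a special fiber to the generic fiber.

\begin{defn}\label{defn:a}
We fix an integer $a\ge n/\varepsilon(L)$ and put $Q_l:=lL-nE_Y$.
Thus $Q_l$ is nef for $l\ge a$, and big for $l>a$.
We say that $(f,L,a)$ is \emph{exceptional} if $f$ is birationally trivial and $Q_a$ is
not big.
\end{defn}

If $|L|$ is free, we may take $a=n$. In that case $Q_a$ is big if and only if $L^n>1$.

As in the introduction, a divisor $D$ on $X_\eta$ is \emph{abundant} if
$\kappa:=\kappa(X_\eta,D)\ge0$ and $h^0(X_\eta,mD+A)=O(m^\kappa)$ for every divisor $A$.

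\begin{rem}\label{rem:gmm}
Suppose that $\phi:X_\eta\dashrightarrow X'$ is a good minimal model.
The two canonical rings agree, $K_{X'}$ is semi-ample, and
$H^0(X_\eta,mK_{X_\eta}+A)\subseteq H^0(X',mK_{X'}+\phi_*A)$.
Hence (i) and (a) hold.
\end{rem}

\section{Trace maps and extension from the generic fiber}\label{section:trace}
We keep Notation~\ref{notation} and the integer $a$. Neither finite generation nor
abundance is assumed in this section. We write $q=p^e$ and denote by $F$ the absolute
Frobenius morphism. The field $\KK$ is $F$-finite, and we fix an isomorphism
$F^!\KK\cong\KK$, so that normal varieties over $\KK$ carry trace maps
$\Tr^e:F^e_*\omega\to\omega$.

\subsection{Extension with a fixed ample twist}
Fix a very ample divisor $B$ on $X_\eta$.
We call a space of sections on $X_\eta$ \emph{birational} if it maps $X_\eta$
birationally onto its image.

\begin{lem}\label{lem:lift}
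Let $N$ be a Weil divisor on $X$ such that $U(N)$ is birational, and let $l\ge a$.
Assume that $Q_l$ is big or that $f$ is not birationally trivial.
Then there is a base point free subspace
$J\subseteq H^0(X_\eta,K_{X_\eta}+(d+1)B)$ such that
$$
J\cdot H^0\big(X_\eta,\mathfrak b(N)\otimes\OO(N_\eta-(d+1)B)\big)\subseteq U(K_X+N+lL).
$$
\end{lem}

\begin{proof}
{\bf Step 1.} We set up the geometry.
The fiber of $X_\KK\to Y_\KK$ over $\delta$ is $X_\eta$.
It is regular, it lies in the regular locus of $X_\KK$, and its conormal bundle is
trivial of rank $n$. Let $Z\to X_\KK$ be its blow-up.
Then $Z$ is normal, maps to $\widetilde Y$, and is regular along the exceptional divisor
$$E=X_\eta\times_\KK\PP^{n-1}_\KK .$$
Let $H$ be the hyperplane class of the second factor, and let $Q$ be the pullback of
$Q_l$ to $Z$. Then
\begin{equation}\label{eq:adj}
Q|_E\sim nH\qquad\text{and}\qquad K_Z+E+Q\sim K_X+lL.
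\end{equation}
For any Weil divisor $N'$ on $X$, we have $H^0(Z,N')=H^0(X,N')\otimes_k\KK$.
The image of this space in $H^0(E,N'|_E)=H^0(X_\eta,N'_\eta)$ is $U(N')$.

Let $\nu:Z'\to Z$ be the normalized graph of the rational map given by $H^0(Z,N)$, and
let $M$ be the resulting free divisor on $Z'$. Let $E'$ be the strict transform of $E$.
Then $\OO_{E'}(M)=\mathfrak b(N)\cdot\nu^*\OO_E(N)$. Put $G:=M+Q$, a nef divisor on $Z'$.

\medskip\noindent{\bf Step 2.} We show that $G$ is big on both $E'$ and $Z'$.
It is big on $E'$, because $U(N)$ is birational and $Q|_E\sim nH$.

We claim that a positive multiple of $Q$ or of $M$ is linearly equivalent to an
effective divisor containing $E'$. This is clear if $Q_l$ is big.
Otherwise, let $T$ be the image of $X$ under $|N|$.
The map $X\dashrightarrow T\times Y$ is birational onto its image, since $U(N)$ is
birational. As $f$ is not birationally trivial, we get $\dim T>d$.
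The image of $E'$ in $T_\KK$ has dimension $d$, so it lies in a hypersurface section of
$T_\KK$. This proves the claim.

Since $M$ and $Q$ are nef, the claim gives $cG^{d+n}\ge G^{d+n-1}\cdot E'>0$ for some
$c>0$. So $G$ is big.

\medskip\noindent{\bf Step 3.} We lift sections of high degree.
The augmented base locus of a nef divisor is the union of the subvarieties on which it
is not big (\cite{CMM14}, and \cite{Bir17} over any field).
By Step~2 we can therefore write $iG\sim A'+\Gamma'$, where $i\ge1$, $A'$ is an ample
Cartier divisor, and $\Gamma'$ is an effective Cartier divisor not containing $E'$.

Put $\mathcal E:=\nu^*\OO_Z(K_Z+E)$, which is invertible near $E'$.
For $q\ge i$ we have $qG-\Gamma'\sim A'+(q-i)G$.
After multiplying $i$, $A'$ and $\Gamma'$ by a large integer, Fujita vanishing shows that
\begin{equation}\label{eq:restr}
H^0\big(Z',\mathcal E(qG-\Gamma')\big)\to H^0\big(E',\mathcal E(qG-\Gamma')|_{E'}\big)
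\end{equation}
is surjective for all $q\ge i$.

Choose an effective divisor $\Gamma$ on $E$ whose pullback to $E'$ contains
$\Gamma'|_{E'}$ as a subscheme. Put $P:=(d+1)B+nH$, and take
$$
u\in H^0\big(X_\eta,\mathfrak b(N)\otimes\OO(N_\eta-(d+1)B)\big),\qquad
w\in H^0(E,K_E-\Gamma+qP).
$$
The pullback of $u^qw$ lies in the target of \eqref{eq:restr}.
Since $\nu$ is an isomorphism over the codimension one points of $Z$, it follows that
$u^qw$ extends to a section of $\OO_Z(K_Z+E+q(N+Q))$.

The trace map
$$F^e_*\OO_Z(K_Z+E+q(N+Q))\to\OO_Z(K_Z+E+N+Q)$$
restricts on $E$ to the trace map of $E$ (\cite{Sch09}).
Hence $\Tr^e(u^qw)=u\Tr^e(w)$ extends to $Z$. By \eqref{eq:adj}, this means that
\begin{equation}\label{eq:uw}
u\Tr^e(w)\in U(K_X+N+lL).
\end{equation}

\medskip\noindent{\bf Step 4.} We show that the sections $\Tr^e(w)$ have no common zero
when $e\gg0$. Put $\mathcal G:=F^e_*\OO_E(K_E-\Gamma+qP)$.
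Since $E$ is regular, it is strongly $F$-regular, so
$\Tr^e:\mathcal G\to\OO_E(K_E+P)$ is surjective for $e\gg0$.

The divisor $P-sB-tH$ is ample for $0\le s\le d$ and $0\le t\le n-1$.
By Serre vanishing, $\mathcal G(-sB-tH)$ has no higher cohomology for these $s,t$ and
$e\gg0$. This implies that $\mathcal G$ is globally generated, by the usual regularity
argument. Namely, extend scalars to $\overline\KK$. Through a given point, choose $d$
members of $|B|$ and $n-1$ members of $|H|$ with finite intersection $\Sigma$.
Their Koszul complex, tensored with $\mathcal G$, is exact off $\Sigma$. The vanishing
then shows that $H^0(\mathcal G)\to H^0(\mathcal G|_\Sigma)$ is surjective
(\cite[Proposition~B.1.2]{Laz04}).

So $J:=\Tr^e(H^0(E,\mathcal G))$ is a base point free subspace of
$H^0(E,K_E+P)=H^0(X_\eta,K_{X_\eta}+(d+1)B)$, and \eqref{eq:uw} finishes the proof.
\end{proof}

\begin{prop}\label{prop:siu}
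Assume that $(f,L,a)$ is not exceptional, and put $D:=K_X+aL$.
Let $\mu\ge1$ be such that $H^0(X_\eta,\mu K_{X_\eta})\ne0$, and let $\mathfrak a$ be
the base ideal of this space. Then there is an effective ample divisor $A$ on $X$ such that
$$\mathfrak a^{\lfloor m/\mu\rfloor}\subseteq\mathfrak b(mD+A)\qquad\text{for all }m\ge0.$$
\end{prop}

\begin{proof}
Choose $A$ effective and very ample, such that
$A_r:=A_\eta+rK_{X_\eta}-(d+1)B$ is very ample for $0\le r<\mu$.
We prove by induction on $m$ both the inclusion and the fact that $U(mD+A)$ is
birational. The case $m=0$ is clear.

Assume both assertions for $m=j\mu+r$, where $0\le r<\mu$, and put $N:=mD+A$. The space
$$W:=H^0(X_\eta,\mu K_{X_\eta})^j\cdot H^0(X_\eta,A_r)\subseteq H^0(X_\eta,N_\eta-(d+1)B)$$
is birational, and its base ideal is $\mathfrak a^j\subseteq\mathfrak b(N)$.
Lemma~\ref{lem:lift} with $l=a$ gives a base point free $J$ with
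$J\cdot W\subseteq U(N+D)$. Hence $U(N+D)$ is birational, and
$\mathfrak b(N+D)\supseteq\mathfrak a^j\supseteq\mathfrak a^{\lfloor(m+1)/\mu\rfloor}$.
\end{proof}

\subsection{Birationally trivial morphisms}
The case excluded from Proposition~\ref{prop:siu} can be handled directly.

\begin{prop}\label{prop:trivial}
Assume that $f$ is birationally trivial, and let $m\ge1$.
\begin{itemize}
\item[(1)] We have $U(mK_X+lL)=H^0(X_\eta,mK_{X_\eta})$ for all $l\ge m(a+1)$.
\item[(2)] If $X$ and $Y$ are smooth, then $f_*\omega_X^m$ is a direct sum of copies of
$\omega_Y^m$.
\end{itemize}
\end{prop}

\begin{proof}
We repeatedly use that a pluricanonical form which is regular at a smooth point is
regular along every divisorial valuation centered there.

Let $X$ be birational over $Y$ to $T\times Y$.
Let $\Pi$ be the space of $m$-canonical forms of $k(T)$ that are regular along all
divisorial valuations. Choosing $T$ normal and projective with $h^0(T,mK_T)$ minimal,
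we have $\Pi=H^0(T,mK_T)$.
Every horizontal prime divisor of $T\times Y$ has its center on $X_\eta$, where $X$ is
smooth. Therefore
\begin{equation}\label{eq:Pi}
H^0(X_\eta,mK_{X_\eta})\subseteq\Pi\otimes_k\omega_{Y,\eta}^m .
\end{equation}

Conversely, let $\Gamma$ be a prime divisor on $X$, and let $\alpha\in\Pi$.
Let $\lambda\in\omega_{Y,\eta}^m$ be regular along the restriction to $\KK$ of the
valuation $v_\Gamma$. Choose normal models $T'$ and $Y'$ on which the restrictions of
$v_\Gamma$ have centers of codimension at most one.
The center of $v_\Gamma$ on $T'\times Y'$ is then a smooth point at which
$\alpha\otimes\lambda$ is regular. So $\alpha\otimes\lambda$ is regular along $\Gamma$.

We prove (1). Let $j\ge a+1$, and let $Y'\to Y$ be a birational morphism from a normal
projective variety. Lemma~\ref{lem:lift}, applied to this morphism with $N=0$, gives
$H^0(Y',K_{Y'}+jL)\ne0$.
Choose $Y'$ for which this space has minimal dimension. We obtain a non-zero
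$\OO(jL)$-valued canonical form $\lambda_j$ that is regular along all divisorial
valuations. Put $\lambda:=\lambda_{a+1}^{m-1}\lambda_{l-(m-1)(a+1)}$.
Then $\Pi\otimes\lambda\subseteq H^0(X,mK_X+lL)$, and (1) follows from \eqref{eq:Pi}.

For (2), let $Y_0\subseteq Y$ be open. Since $Y$ is smooth, the discussion above gives
$$\Pi\otimes H^0(Y_0,\omega_Y^m)\subseteq H^0(f^{-1}(Y_0),\omega_X^m).$$
The opposite inclusion holds because every prime divisor of $T\times Y_0$ has a center
on the smooth variety $f^{-1}(Y_0)$.
\end{proof}

\subsection{Frobenius stable sections}
Recall that $S^0(X_\eta,\omega_{X_\eta}^m)$ is the intersection, over all $e$, of the
images of
$$\Tr^e:H^0(X_\eta,m_eK_{X_\eta})\to H^0(X_\eta,mK_{X_\eta}),\qquad m_e:=(m-1)q+1.$$
The next lemma is the trace argument of~\cite{Eji24,Eji23}, with separation of jets
(cf.~\cite{MS14}) in place of Castelnuovo--Mumford regularity.

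\begin{lem}\label{lem:S0}
Let $t,c\ge0$. Suppose that $U(mK_X+lL)=H^0(X_\eta,mK_{X_\eta})$ for all $m\ge1$ and
$l\ge tm+c$. Then $S^0(X_\eta,\omega_{X_\eta}^m)\subseteq U(mK_X+lL)$ for all $m\ge1$ and
$l>t(m-1)+a$.
\end{lem}

\begin{proof}
We first find $c_0$ such that $H^0(Y,l'L)$ spans $\KK$ over $\KK^q$ whenever
$l'\ge aq+c_0$.
Write $c_0L\sim A+\Gamma$ with $A$ ample and $\Gamma$ effective on $Y$.
After taking multiples, we may assume that $A-hE_Y$ is ample enough for Fujita
vanishing on $\widetilde Y$, for some $h\ge1$.
As $(l'-c_0)L-nqE_Y$ is nef, we get
$$H^1\big(Y_\KK,\mathfrak m_\delta^{nq+h}\otimes\OO(A+(l'-c_0)L)\big)=0.$$
We have $\delta\notin\Gamma_\KK$ and $\mathfrak m_\delta^{nq}\subseteq\mathfrak m_\delta^{[q]}$.
So $H^0(Y,l'L)\otimes_k\KK$ surjects onto
$\OO_{Y_\KK,\delta}/\mathfrak m_\delta^{[q]}=\KK\otimes_{\KK^q}\KK$, which is the
required spanning property.

Now let $l>t(m-1)+a$. For $e\gg0$ we can write $ql=l'+l''$ with $l'\ge aq+c_0$ and
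$l''\ge tm_e+c$. Then $H^0(X,m_eK_X+qlL)$ spans $H^0(X_\eta,m_eK_{X_\eta})$ over $\KK^q$.
The trace maps the former space to $H^0(X,mK_X+lL)$, and $\Tr^e(x^qs)=x\Tr^e(s)$ for
$x\in\KK$. The lemma follows.
\end{proof}

\section{Base loci on the canonical model}\label{section:base}
The aim of this section is to remove the divisor $A$ from Proposition~\ref{prop:siu}.

\subsection{The envelope property}
Let $V$ be a normal projective variety over $k$ with an ample Cartier divisor $H$.
Let $V^{\rm an}$ be its Berkovich analytification for the trivial absolute value on $k$.
For $v\in V^{\rm an}$ and $s\in H^0(V,jH)$, let $\operatorname{ord}_v(s)\in[0,\infty]$ be
the value of $v$ on $s$ in a local trivialization at the center of $v$, and put
$\log|s|(v):=-\operatorname{ord}_v(s)$.
For $s\ne0$, the function $j^{-1}\log|s|$ is $H$-plurisubharmonic ($H$-psh) in the sense
of~\cite{BJ22}. We need the following three facts.

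\begin{thm}\label{thm:envelope}
Let $(\varphi_\alpha)$ be a non-empty family of $H$-psh functions that is uniformly
bounded above, and let $\varphi$ be the upper semicontinuous regularization of
$\sup_\alpha\varphi_\alpha$.
\begin{itemize}
\item[(1)] {\rm(\cite{FHX26}; conjectured in \cite[Conjecture~5.14]{BJ22})}
The function $\varphi$ is $H$-psh.
\item[(2)] {\rm(\cite[\S5]{BJ22})} We have $\varphi(v)=\sup_\alpha\varphi_\alpha(v)$ at
every divisorial valuation $v$.
\item[(3)] {\rm(\cite[\S4]{BJ22})} Every $H$-psh function is the pointwise limit of a
decreasing net of functions, each of which is a maximum of finitely many terms
$j^{-1}\log|s|+\lambda$ with $s\in H^0(V,jH)$ and $\lambda\in\mathbb R$.
\end{itemize}
\end{thm}

Statement (1) is proved in~\cite{FHX26} for unibranch projective varieties in any
characteristic. We use the theorem only through the following consequence.

\begin{lem}\label{lem:envelope}
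Let $w$ be a real valuation of $k(V)/k$, possibly trivial, with center $z\in V$.
Let $w_1,\dots,w_r$ be divisorial valuations, and let $c_1,\dots,c_r\in\mathbb R$.
Suppose that there is $C>0$ such that, for all large $j$, some non-zero
$s_j\in H^0(V,jH)$ satisfies
$$\operatorname{ord}_w(s_j)\le C\qquad\text{and}\qquad
\operatorname{ord}_{w_i}(s_j)\ge c_ij-C\quad\text{for all }i.$$
Then for every $\epsilon>0$ there are $j\ge1$ and $s\in H^0(V,jH)$ such that $s(z)\ne0$
and $\operatorname{ord}_{w_i}(s)\ge(c_i-\epsilon)j$ for all $i$.
\end{lem}

\begin{proof}
Take a large $j_0>C/\epsilon$, and let $\varphi$ be the regularization of
$\sup_{j\ge j_0}j^{-1}\log|s_j|$.
By Theorem~\ref{thm:envelope}~(1) and~(2), it is $H$-psh and
$\varphi(w_i)<-c_i+\epsilon$ for all $i$.
The bound on $\operatorname{ord}_w(s_j)$ gives $\varphi(tw)\ge0$ for every $t>0$.

As $t\to\infty$, the points $tw$ converge to the point $v_z$ for which
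$\operatorname{ord}_{v_z}(s)$ is $0$ if $s(z)\ne0$ and is $\infty$ otherwise.
Hence $\varphi(v_z)\ge0$ by upper semicontinuity.
By Theorem~\ref{thm:envelope}~(3), there is a finite maximum $\psi\ge\varphi$ with
$\psi(w_i)<-c_i+\epsilon$ for all $i$.
A term $j^{-1}\log|s|+\lambda$ that computes $\psi(v_z)$ has $s(z)\ne0$ and
$\lambda\ge0$. This $s$ has the required properties.
\end{proof}

\subsection{Removing the ample twist}
We return to Notation~\ref{notation}.

\begin{prop}\label{prop:descent}
Let $D$ be a Weil divisor on $X$ such that $D_\eta$ is abundant and the $\KK$-algebra
$R=\bigoplus_{m\ge0}H^0(X_\eta,mD_\eta)$ is finitely generated.
Take $\mu\ge1$ such that $R_\mu\ne0$ and $R_{j\mu}=R_\mu^j$ for all $j\ge1$, and let
$\mathfrak a$ be the base ideal of $R_\mu$.
Suppose that there is an effective divisor $A$ on $X$ with
$$\mathfrak a^j\subseteq\mathfrak b(j\mu D+A)\qquad\text{for all }j\ge0.$$
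Then for every $\epsilon>0$ there is a constant $c$ such that $U(mD+lL)=R_m$ for all
$m\ge1$ and $l\ge\epsilon m+c$.
\end{prop}

\begin{proof}
Choose $D'=\sum_\Gamma d_\Gamma\Gamma\sim\mu D$ with $D'_\eta$ effective. Put
$\Omega:=k(X)$ and $R'_j:=H^0(X_\eta,jD'_\eta)\subseteq\Omega$, so that $1\in R'_1$.
Let $\Omega_0\supseteq\KK$ be the field generated by all the $R'_j$.

The field $\Omega_0$ is algebraically closed in $\Omega$. Indeed, suppose that
$x\in\Omega$ is a root of a polynomial with coefficients in $R'_j$ and leading
coefficient $b\ne0$. Then $bx$ satisfies a monic equation whose $i$-th coefficient lies
in $R'_{ij}$, and so $bx\in R'_j$.

Let $\mathcal U\subseteq\Omega$ be the $\Omega_0$-span of the increasing union of the
spaces $H^0(X_\eta,jD'_\eta+A_\eta)$.
If the $j_1$-th space contains $\rho$ elements that are independent over $\Omega_0$, then
$h^0((j+j_1)D'_\eta+A_\eta)\ge\rho\dim_\KK R'_j$ for all $j$.
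So abundance implies that $\mathcal U$ is finite-dimensional over $\Omega_0$.
Fix a basis $e_1,\dots,e_\rho$, with coordinate functions
$\lambda_1,\dots,\lambda_\rho:\mathcal U\to\Omega_0$.

\medskip\noindent{\bf Step 1.} We find integers $C_\Gamma\ge0$, indexed by the prime
divisors of $X$, such that
\begin{equation}\label{eq:coord}
v_\Gamma(\lambda_h(u))\ge-jd_\Gamma-C_\Gamma
\qquad\text{for all $h$, all $j$ and all }u\in H^0(X,jD'+A).
\end{equation}
Moreover, $C_\Gamma$ will be zero for almost all $\Gamma$, and also whenever $v_\Gamma$
is trivial on $\Omega_0$.

If $v_\Gamma$ is trivial on $\Omega_0$, then $\Gamma$ is horizontal and $d_\Gamma\ge0$,
so $C_\Gamma=0$ works.

Next, choose an affine open set $X^\circ\subseteq X$ that is disjoint from the supports
of $D'$ and $A$, on which the $e_h$ are regular, and which maps to an affine model
$V^\circ$ of $\Omega_0$. By generic freeness (\cite[Lemma~8.1]{HR74}), after shrinking we
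may assume that $\OO(X^\circ)/\sum_h\OO(V^\circ)e_h$ is free over $\OO(V^\circ)$.
The class of $u$ in this module is torsion, hence zero.
Thus $\lambda_h(u)\in\OO(V^\circ)$, and $C_\Gamma=0$ works for every $\Gamma$ meeting
$X^\circ$.

Finitely many $\Gamma$ remain. For each of them, $v_\Gamma$ restricts to a divisorial
valuation of $\Omega_0$, whose valuation ring $O$ is excellent.
So the completion $\widehat\Omega_0$ is separable over $\Omega_0$.
As $\Omega_0$ is algebraically closed in $\Omega$, the ring
$\Omega\otimes_{\Omega_0}\widehat\Omega_0$ is a domain.
Its subring $\OO_{X,\Gamma}\otimes_O\widehat O$ is noetherian, and has
$\mathfrak m_O$-adic completion $\widehat\OO_{X,\Gamma}$.
By Krull's intersection theorem, it injects into this completion.
Hence the $e_h$ remain independent over $\widehat\Omega_0$ in the completion of $\Omega$
at $v_\Gamma$.
All norms on a finite-dimensional vector space over a complete field are equivalent.
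Therefore $v_\Gamma(\lambda_h(u))-v_\Gamma(u)$ is bounded below on
$\mathcal U\setminus\{0\}$, which gives \eqref{eq:coord}.

\medskip\noindent{\bf Step 2.} We clear the poles allowed by \eqref{eq:coord}.
Let $\Gamma$ be horizontal with $C_\Gamma>0$. Then $v_\Gamma$ is non-trivial on
$\Omega_0$, so it takes a value greater than $-jd_\Gamma$ on a non-zero element of some
$R'_j$. Multiplying powers of such elements, we find $0\ne\theta\in R'_{j_0}$ with
$v_\Gamma(\theta)\ge-j_0d_\Gamma+C_\Gamma$ for all horizontal $\Gamma$.
Choose an effective Cartier divisor $L'$ on $Y$ such that
$\operatorname{div}(\theta)+j_0D'+f^*L'\ge\sum_\Gamma C_\Gamma\Gamma$. Then
\begin{equation}\label{eq:theta}
\theta\lambda_h(u)\in H^0(X,(j+j_0)D'+L')\qquad\text{for all }u\in H^0(X,jD'+A).
\end{equation}

\medskip\noindent{\bf Step 3.} We choose a projective model of $\Omega_0$.
The $\KK$-variety $V_\eta:=\operatorname{Proj}\bigoplus_jR'_j$ is normal and has function
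field $\Omega_0$. If $H_\eta$ is the divisor of the section $1\in R'_1$, then
$H^0(V_\eta,jH_\eta)=R'_j$.
Extend $V_\eta$ to a normal projective variety $V$ over $Y$, and extend $H_\eta$ to a
relatively ample Cartier divisor $H$.

After adding to $H$ the pullback of a suitable effective ample divisor on $Y$, we may
assume that $H$ is ample and that
\begin{equation}\label{eq:XV}
H^0(X,j(D'+L'))\subseteq H^0(V,jH)\qquad\text{for all }j\ge1.
\end{equation}
To see this, note that the left side lies in $R'_j$, so only the vertical prime divisors
$W$ of $V$ matter. Each $W$ is dominated by a prime divisor on the normalized graph of
$X\dashrightarrow V$. Pull back to this graph a Cartier divisor that is at least $D'+L'$.
We see that the pole order along $W$ is at most $jn_W$, for constants $n_W$ which are
almost all zero. This gives \eqref{eq:XV}.

In the other direction, let $\Gamma_1,\dots,\Gamma_r$ be the vertical prime divisors of
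$X$ that occur in $D'$ or in the pullback of $H$ by $X\dashrightarrow V$.
Since $H^0(V,jH)\subseteq R'_j$, we have
\begin{equation}\label{eq:VX}
v_\Gamma(s)\ge-jd_\Gamma\qquad\text{for }s\in H^0(V,jH)\text{ and }
\Gamma\notin\{\Gamma_1,\dots,\Gamma_r\}.
\end{equation}
Each $w_i:=v_{\Gamma_i}|_{\Omega_0}$ is non-trivial on $\KK$, hence divisorial.
As $L$ is big, there are $b\ge1$ and $L''\in|bL|$ with $f^*L''\ge\sum_i\Gamma_i$.

\medskip\noindent{\bf Step 4.} We produce sections that do not vanish at a given closed
point $z\in V_\eta$. We may assume that $\epsilon$ is rational.
Choose $\sigma\in R'_1$ not vanishing at $z$.
Choose a real valuation $w$ of $\Omega_0$ centered at $z$ (the trivial one if
$\dim V_\eta=0$), and extend it to a real valuation $v$ of $\Omega$.
Since $v$ is trivial on $\KK$, it has a center on $X_\eta$.

The section $\sigma^j$ lies in $\mathfrak a^j\subseteq\mathfrak b(jD'+A)$, and $A$ is
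effective. So there is $u\in H^0(X,jD'+A)$ with $v(u)\le jw(\sigma)$.
Since $u=\sum_h\lambda_h(u)e_h$, some $h$ satisfies
$w(\lambda_h(u))\le jw(\sigma)-v(e_h)$.
Put $s_{j+j_0}:=\theta\lambda_h(u)$.
By \eqref{eq:theta} and \eqref{eq:XV}, we obtain non-zero $s_j\in H^0(V,jH)$ for all
large $j$, with
$$w(s_j/\sigma^j)\le C\qquad\text{and}\qquad w_i(s_j)\ge-jd_{\Gamma_i}-C,$$
where $C$ does not depend on $j$.

Here $w(s_j/\sigma^j)=\operatorname{ord}_w(s_j)$, while $w_i(s_j)$ and
$\operatorname{ord}_{w_i}(s_j)$ differ by a fixed multiple of $j$.
So Lemma~\ref{lem:envelope} gives $j\ge1$ and $s\in H^0(V,jH)$ with $s(z)\ne0$ and
$w_i(s)\ge-j(d_{\Gamma_i}+\epsilon/b)$ for all $i$.
Replacing $s$ by a power, we may assume that $j\epsilon/b$ is an integer.
Then \eqref{eq:VX} shows that $s\in H^0(X,jD'+(j\epsilon/b)L'')$, and hence
$s\in U(jD'+j\epsilon L)$.

\medskip\noindent{\bf Step 5.} We conclude.
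By Step~4 and quasi-compactness, there is a single $j$ for which
$U(j\mu D+j\epsilon L)$ has no base point on $V_\eta=\operatorname{Proj}R$.
So $R$ is a finite module over the $\KK$-subalgebra generated by this space.
Each of its finitely many homogeneous generators, of degree $m'$ say, lies in
$U(m'D+lL)$ for all $l\gg0$. Taking products, we find $c$ such that $U(mD+lL)=R_m$ for
$l\ge\epsilon m/\mu+c$.
\end{proof}

\section{Generation of direct images}\label{section:main}
\subsection{Generic generation}
Theorems~\ref{thm:intro1} and~\ref{thm:intro2} are the case $a=n$ of the next result.

\begin{thm}\label{thm:main}
In Notation~\ref{notation}, let $a\ge n/\varepsilon(L)$ be an integer.
Assume that the canonical ring of $X_\eta$ is finitely generated and that $K_{X_\eta}$ is
abundant. Put $\mathcal F_{m,l}:=f_*\OO_X(mK_X)\otimes\OO_Y(lL)$.
\begin{itemize}
\item[(1)] There is $m_1$ such that $\mathcal F_{m,l}$ is generically globally generated
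for all $m\ge m_1$ and $l\ge m(a+1)$.
\end{itemize}
If $(f,L,a)$ is not exceptional, then the following also hold.
\begin{itemize}
\item[(2)] For every $\epsilon>0$ there is $c$ such that $\mathcal F_{m,l}$ is generically
globally generated for all $m\ge1$ and $l\ge m(a+\epsilon)+c$.
\item[(3)] We have $S^0(X_\eta,\omega_{X_\eta}^m)\subseteq U(mK_X+lL)$ for all $m\ge1$ and
$l\ge ma+1$.
\end{itemize}
\end{thm}

\begin{proof}
If $(f,L,a)$ is exceptional, then (1) holds with $m_1=1$ by
Proposition~\ref{prop:trivial}~(1). Assume that it is not exceptional.
For sufficiently divisible $\mu$, Proposition~\ref{prop:siu} shows that $D:=K_X+aL$
satisfies the hypotheses of Proposition~\ref{prop:descent}. This proves (2).
Taking $\epsilon=1/2$ and $m_1\ge2c$ gives (1).
For (3), fix $m$, choose $\epsilon>0$ with $\epsilon(m-1)<1$, and apply
Lemma~\ref{lem:S0} with $t=a+\epsilon$.
\end{proof}

\begin{cor}\label{cor:surface}
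In Notation~\ref{notation}, assume that $\dim X-\dim Y\le2$.
Then the conclusions of Theorem~\ref{thm:main} hold with no further assumption on $X_\eta$.
\end{cor}

\begin{proof}
We may assume that $\kappa(X_\eta,K_{X_\eta})\ge0$.
If $d\le1$, then $K_{X_\eta}$ is semi-ample.
If $d=2$, then $X_\eta$ has a minimal model by~\cite{Tan18}, and its canonical divisor is
semi-ample by~\cite{Tan20}. In both cases Remark~\ref{rem:gmm} applies.
\end{proof}

\subsection{Relatively semi-ample canonical bundles}
To treat an arbitrary ample divisor, we combine Proposition~\ref{prop:siu} with Mori's
theory of rational curves. The link is the following lemma, whose proof is a variant of
a volume argument of K.~Fujita~\cite{Fuj18}.

\begin{lem}\label{lem:lines}
Let $Y$ be smooth, let $L$ be ample, and let $y\in Y$ be a closed point.
Suppose that $Y$ is covered by integral curves of $L$-degree one passing through $y$.
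Then $\varepsilon(L;y)\ge1$.
\end{lem}

\begin{proof}
We may assume that $n\ge2$. A section of $jL$ with multiplicity greater than $j$ at $y$
vanishes on all the given curves, so it is zero.

Let $Y'$ be the blow-up of $y$, with exceptional divisor $E$.
Suppose that $(L-tE)\cdot C<0$ for some curve $C$ and some $0<t<1$.
Then $E\cdot C>0$, so $C$ meets $E$ at a point $y'$.
Fix an ample divisor $A$ such that $\Omega^1_{Y'}$ is a subbundle of a direct sum of copies
of $\OO_{Y'}(A)$.

Let $i\ge tj$, and consider a non-zero section of $jL-iE$ with multiplicity $b$ at a
general point of $C$. Its leading term is a non-zero section of
$\operatorname{Sym}^b\Omega^1_{Y'}\otimes\OO_C(jL-iE)$.
Thus $(bA+jL-iE)\cdot C\ge0$. It follows that $b\ge\gamma j$, for a constant
$\gamma\in(0,t)$ that does not depend on $i$, $j$ or the section.

So for $tj\le i\le j$, every initial form of degree $i$ at $y$ of a section of $jL$ vanishes
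to order at least $\gamma j$ at $y'\in E\cong\PP^{n-1}$.
Counting initial forms, we find $\gamma'>0$ with
$$h^0(Y,jL)\le\binom{j+n}{n}-\gamma'j^n\qquad\text{for }j\gg0.$$
This contradicts $L^n\ge1$.
\end{proof}

\begin{thm}\label{thm:semiample}
Let $f:X\to Y$ be a surjective morphism of smooth projective varieties over $k$ such that
$K_X$ is $f$-semi-ample. Let $n=\dim Y\ge1$, and let $L$ be an ample divisor on $Y$.
Then there is $m_1$ such that $f_*\omega_X^m\otimes\OO_Y(lL)$ is globally generated for all
$m\ge m_1$ and $l\ge m(n+1)$.
\end{thm}

\begin{proof}
Put $D:=K_X+nL$.

\medskip\noindent{\bf Case 1: $D$ is nef.}
Factor $f$ as $X\xrightarrow{h}V\xrightarrow{g}Y$, with $h$ surjective and
$\mu D\sim h^*P$ for some $\mu\ge2$ and some $g$-ample Cartier divisor $P$.
Since $P$ is nef and $P+tL$ is ample for $t\gg0$, the divisor $P+L$ is ample.
For $m=j\mu+r$ with $0\le r<\mu$ and for $l\ge m(n+1)$, we have
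$$
f_*\omega_X^m\otimes\OO_Y(lL)\cong g_*\big(h_*\omega_X^r\otimes\OO_V(j(P+L)+l'L)\big),
\qquad l':=l-j\mu n-j\ge j.
$$
By relative Serre vanishing and Fujita vanishing, for $j\gg0$ and all $l'\ge j$ this sheaf
is $0$-regular with respect to a fixed very ample multiple of $L$.
Hence it is globally generated.

\medskip\noindent{\bf Case 2: $D$ is not nef.}
By the cone theorem (\cite[III.1.2]{Kol96}), there is a $D$-negative extremal ray spanned by
a rational curve. As $K_X$ is $f$-nef, $L$ is positive on this ray.
Let $C$ be a rational curve of minimal $L$-degree in the ray.
By extremality and minimality, a component of the space of rational curves containing $C$
is proper. Let $\Lambda\subseteq X$ be the locus covered by its members, and let $\Lambda_x$
be the locus covered by the members through a general point $x\in\Lambda$.

Every curve in $\Lambda_x$ is numerically proportional to $C$ (\cite[II.4.21]{Kol96}).
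So $f$ is finite on $\Lambda_x$, and $\dim\Lambda_x\le n$.
The Ionescu--Wi\'sniewski inequality (\cite[IV.2.6]{Kol96}) gives
$$
n+1\le n\,L\cdot C+1\le-K_X\cdot C\le\dim\Lambda_x+1-\operatorname{codim}\Lambda\le n+1.
$$
Therefore $L\cdot C=1$, $\Lambda=X$ and $f(\Lambda_x)=Y$.

Since the family is proper, any two points of $Y$ lie on the image of a member, which is an
integral curve of $L$-degree one. By Lemma~\ref{lem:lines}, we have
$\varepsilon(L;y)\ge1$ for every $y\in Y$. In particular, we may take $a=n$ in
Definition~\ref{defn:a}.

The members of the family cover $X$ and are $D$-negative. So, for any divisor $A$, we have
$H^0(X,mD+A)=0$ for $m\gg0$. On the other hand, $K_{X_\eta}$ is semi-ample.
Proposition~\ref{prop:siu} thus forces $f$ to be birationally trivial.
By Proposition~\ref{prop:trivial}~(2), $f_*\omega_X^m$ is a direct sum of copies of
$\omega_Y^m$.

Finally, Musta\c t\u a and Schwede~\cite{MS14} proved that $K_Y+A$ is free at $y$ if $A$ is
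ample and $\varepsilon(A;y)>n$. So $K_Y+jL$ is free for every $j\ge n+1$.
Hence $mK_Y+lL$ is free for all $m\ge1$ and $l\ge m(n+1)$, and we can take $m_1=1$.
\end{proof}

\subsection{Sharpness}
\begin{eg}\label{eg:sharp}
(1) For the identity of $\PP^n$ and $\mathcal L=\OO(1)$, the sheaf
$\omega_{\PP^n}^m\otimes\mathcal L^l$ has no sections when $l<m(n+1)$.
So the bound in Theorems~\ref{thm:intro1} and~\ref{thm:intro3} is optimal, and the
exception in Theorem~\ref{thm:intro2} is needed.

(2) Let $X\subset\PP^{n+1}$ be a smooth quadric, and let $f:X\to\PP^n$ be the projection from
a point outside $X$. Conditions (i), (ii) and (a) hold, and $f$ is not birationally trivial.
For every $m$, the sheaf
$$f_*\omega_X^m\otimes\OO(mn)\cong f_*\OO_X\cong\OO\oplus\OO(-1)$$
is not generically globally generated. So neither the slope $n$ nor the bound $mn+1$ in
Theorem~\ref{thm:intro2} can be lowered.

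(3) Moret-Bailly's semi-stable genus two fibration $f:X\to\PP^1$ has
$f_*\omega_X\otimes\OO(2)\cong\OO(-1)\oplus\OO(p)$ (\cite{MB81,SZ20}).
So one cannot take $m_1=1$ in Theorem~\ref{thm:intro1} or in Theorem~\ref{thm:intro3}.
\end{eg}

\end{document}
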